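\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Non-existence of $T$-embedded discs of even dimension $n$ in ${\bf R}^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Conditions on the relative position of the tangent spaces of a submanifold force the ambient space to be large; several problems of this kind are studied in \cite{B+, Gh, G-T, Ha, No, S-T}. In the terminology of Ghomi \cite{Gh}, a $C^1$ submanifold of $\R^N$ is {\it $T$-embedded} when its affine tangent spaces are pairwise disjoint. If, in addition, no two of them contain parallel lines, it is {\it totally skew} \cite{G-T}. A product of $n$ twisted cubics shows that $3n$ dimensions suffice for a $T$-embedded $n$-disc.

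Ghomi proved that a closed $n$-manifold needs at least $2n+1$ dimensions. Stojanovic and Tabachnikov \cite{S-T} obtained the same bound for discs of class $C^2$, and to our knowledge their theorem has not been improved. We improve it in two directions. First, we remove the extra smoothness assumption.

\begin{theorem} \label{C1}
For every $n\geq 1$, a disc $D^n\subset \R^{2n}$ of class $C^1$ cannot be $T$-embedded.
\end{theorem}

Our main result raises the dimension.

\begin{theorem} \label{main}
For every even $n\geq 2$, a disc $D^n\subset \R^{2n+1}$ of class $C^\infty$ cannot be $T$-embedded.
\end{theorem}

Thus a smooth manifold of even dimension $n$, closed or not, needs at least $2n+2$ dimensions. For $n=2$ this is sharp: {\it the least dimension of a Euclidean space containing a smooth $T$-embedded $2$-disc is $6$}. The twisted cubic shows that Theorem \ref{main} does not extend to $n=1$. We do not know whether it holds for odd $n\geq 3$.

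For totally skew discs, the bound $2n+2$ was proved by Ghomi and Tabachnikov \cite{G-T} for all $n\neq 1,3,7$. Their argument finds two tangent spaces that meet in projective space. This does not give Theorem \ref{main}, because the common points may all lie at infinity, see Example \ref{ex1} below. Nor can one appeal to general position: as Norfolk \cite{No} remarks, disjointness of affine subspaces is not an open condition. We use instead the fact that the tangent spaces of a $T$-embedded disc in $\R^{2n+1}$ sweep out a topological hypersurface, which has only two sides.

\bigskip

\noindent {\bf Proof of Theorem \ref{C1}}. We prove a more general statement, which will be used again later. The maps $A$ and $b$ below, and the use of Sard's theorem, come from \cite{S-T}, where a separate argument for $n=2$ already needs only first derivatives. The new step is a homotopy that spares us from differentiating $b$.

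\begin{lemma} \label{planes}
Let $e,r\geq 1$, let $\gamma: D^e\to \R^{r+e}$ be a $C^1$ map, and let $\Pi_u$, $u\in D^e$, be a continuous family of $r$-dimensional affine subspaces. Assume that $\Pi_u$ contains $\gamma(u)$ and that the image of $d\gamma(u)$ is parallel to $\Pi_u$. Then $\Pi_u$ meets $\Pi_v$ for some $u\neq v$.
\end{lemma}

\noindent {\bf Proof}. Suppose not. Choose affine coordinates $(x,y)\in \R^r\times\R^e$ in which $\gamma(0)=0$ and $\Pi_0=\{y=0\}$. For $u$ in a small closed ball $\Delta$ about $0$, the space $\Pi_u$ has an equation $y=A(u)x-b(u)$, where $A$ and $b$ are continuous and vanish at $0$. Disjointness implies that $b$ is one-to-one and that
\begin{equation} \label{miss}
A(u)x\neq b(u)\quad \mbox{for all } x\in\R^r,\ u\neq 0.
\end{equation}
In particular, no $A(u)$ is onto. Write $\gamma=(\xi,\eta)$. By assumption,
$$
\eta=A\xi-b,\qquad d\eta=A\,d\xi .
$$
So every point is critical for the $C^1$ map $\eta:\Delta\to\R^e$. The source and the target have equal dimensions, hence Sard's theorem applies, and $\eta(\Delta)$ has measure zero.

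Now consider maps $\partial\Delta\to\R^e\setminus\{0\}$. The homotopy $b(u)-b(-tu)$, $0\leq t\leq 1$, joins $b$ to an odd map, so the Brouwer degree $\deg(b,\Delta,0)$ is odd by Borsuk's theorem. By (\ref{miss}), the homotopy $b(u)-tA(u)\xi(u)$ joins $b$ to $-\eta$. Therefore $\deg(\eta,\Delta,0)\neq 0$, and $\eta(\Delta)$ contains a neighborhood of $0$, a contradiction. \proofend

Theorem \ref{C1} is the case $r=e=n$, with $\Pi_u$ the tangent spaces. \proofend

\noindent {\bf Proof of Theorem \ref{main}}. Suppose that there is such a disc. A small piece of it is the graph of a smooth map $f:U\to\R^{n+1}$, with $U\subset\R^n$ open. Denote by $B_u$ and $C_u$ the second and third differentials of $f$ at $u$, viewed as symmetric multilinear maps. The tangent space over $u$ is the image of $x\mapsto F(u,x)$, where
$$
F(u,x)=\bigl(x,\ f(u)+df(u)(x-u)\bigr).
$$
Thus $F:U\times\R^n\to\R^{2n+1}$ is one-to-one.

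We shall cut the image of $F$ by a suitable subspace $x={\rm const}$. The section is parameterized by a one-to-one map whose leading term is even, so it contains stacks of very close sheets. The cubic term determines the order of the sheets in a stack. For even $n$, the two middle sheets turn out to have the same coorientation, and this is impossible. The parity of $n$ is used only in the last step.

We start with the choice of the subspace. For $w\in\R^n$, define a covector on $\R^{n+1}$ by
$$
\nu_u(w)=\det\bigl(B_u(w,e_1),\dots,B_u(w,e_n),\ \cdot\ \bigr),
$$
where $e_1,\dots,e_n$ is the standard basis. The derivative of $F$ with respect to $u$ is $(0,B_u(x-u,\cdot))$. Hence $F$ is an immersion at $(u,u+w)$ if and only if $\nu_u(w)\neq 0$. Such pairs $(u,w)$ exist, by the constant rank theorem, because $F$ is one-to-one.

For such a pair, let $K(u,w)$ be the kernel of the scalar symmetric bilinear form $\nu_u(w)B_u$. It contains $w$. Let $r\geq 1$ be the least dimension of these kernels, and let $\Omega$ be the open set of pairs with $\nu_u(w)\neq0$ and $\dim K(u,w)=r$. Call $(u,w)\in\Omega$ {\it regular} if the form $\nu_u(w)C_u(w,\cdot,\cdot)$ is non-degenerate on $K(u,w)$.

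\begin{lemma} \label{regular}
Regular pairs exist.
\end{lemma}

\noindent {\bf Proof}. Let $(u,w)\in\Omega$, $\lambda=\nu_u(w)$ and $K=K(u,w)$. Near $(u,u+w)$, the map $F$ parameterizes a smooth hypersurface. Up to a non-zero factor, its second fundamental form at this point is
\begin{equation} \label{second}
(\dot u,\dot x)\mapsto \lambda C_u(w,\dot u,\dot u)-\lambda B_u(\dot u,\dot u)+2\lambda B_u(\dot u,\dot x).
\end{equation}
The kernel of (\ref{second}) is given by
$$
\dot u\in K,\qquad \lambda C_u(w,\dot u,\cdot)+\lambda B_u(\dot x,\cdot)=0.
$$
The covectors $\lambda B_u(\dot x,\cdot)$ fill the annihilator of $K$. So this kernel contains $0\times K$, and its projection to the $\dot u$-space is the kernel of $\lambda C_u(w,\cdot,\cdot)|_K$. If the latter has dimension $e$, the kernel of (\ref{second}) has dimension $r+e$.

Choose the pair so that $e$ is minimal; then $e$ is constant nearby. Suppose that $e\geq1$. We use the following classical theorem \cite{C-K, H-N}: if the second fundamental form of a smooth hypersurface has constant rank, then its kernels are tangent to a foliation whose leaves are open parts of affine subspaces. Take a leaf, and let $E$ be the $(r+e)$-dimensional affine space containing its image under $F$. The projection $(u,x)\mapsto u$ has rank $e$ on the leaf, so it is one-to-one on some $e$-dimensional disc in the leaf. For $(u,x)$ in this disc, set $K=K(u,x-u)$ and
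$$
\Pi=F\bigl(\{u\}\times(x+K)\bigr),\qquad \gamma=(u,f(u)).
$$
The affine space $\Pi$ has dimension $r$, and it lies in $E$ because $0\times K$ is tangent to the leaf. It contains $\gamma=F(u,u)$ because $x-u\in K$. The image of $d\gamma$ is parallel to $\Pi$ because $\dot u\in K$ along the leaf. Finally, the spaces $\Pi$ lie in distinct tangent spaces of $D^n$, so they are pairwise disjoint. This contradicts Lemma \ref{planes}. Hence $e=0$. \proofend

Translate $U$ so that there is a regular pair with $u=0$, and subtract an affine map from $f$ so that $f(0)=0$ and $df(0)=0$. Write $B=B_0$, $C=C_0$ and $Q(w)=\frac12B(w,w)$. Then $F(w,0)=(0,-b(w))$, where
\begin{equation} \label{taylor}
b(w)=df(w)w-f(w)=Q(w)+\frac13\,C(w,w,w)+O(|w|^4).
\end{equation}
The map $b:U\to\R^{n+1}$ is one-to-one, and $db(w)=B_w(w,\cdot)$.

\begin{lemma} \label{factor}
Let $(0,w)\in\Omega$, $\lambda=\nu_0(w)$ and $K=K(0,w)$. For $\zeta\in\R^n$ and $\xi,\eta\in K$, the number $\lambda C(\zeta,\xi,\eta)$ depends only on $\zeta$ and on the vector $B(\xi,\eta)$.
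\end{lemma}

\noindent {\bf Proof}. For small $\tau$, the forms $S(\tau)=\nu_{\tau\zeta}(w)B_{\tau\zeta}$ have constant rank. Extend $\xi$ to a smooth curve $\xi(\tau)\in\ker S(\tau)$. Differentiating $S(\tau)(\xi(\tau),\eta)=0$ gives $S'(0)(\xi,\eta)=0$. But $S'(0)=\mu B+\lambda C(\zeta,\cdot,\cdot)$, where $\mu$ is the derivative of $\nu_{\tau\zeta}(w)$ at $\tau=0$. \proofend

The $n+1$ components of $Q$ are algebraically dependent. Let $P$ be a non-zero homogeneous polynomial with $P\circ Q=0$, of the least possible degree $d$. By minimality, $dP$ does not vanish identically on the image of $Q$.

Call a vector $w$ {\it good} if $(0,w)$ is regular and $dP(Q(w))\neq0$. All vectors outside a proper algebraic subset $Z\subset\R^n$ are good. Indeed, it suffices to require the non-vanishing of a component of $\nu_0(w)$, a minor of order $n-r$ of $\nu_0(w)B$, a minor of order $2n-r$ of (\ref{second}), and a component of $dP(Q(w))$. Each of these can be chosen to be a non-zero polynomial in $w$. For a good $w$, the covectors $dP(Q(w))$ and $\nu_0(w)$ are proportional, since both annihilate the image of $dQ(w)=B(w,\cdot)$.

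\begin{lemma} \label{sheets}
There exist a non-empty open subset $X$ of $\{P=0,\ dP\neq 0\}$ and smooth maps $a_1,\dots,a_{2q}:X\to\R^n$, $q\geq1$, such that, for all $p\in X$:

{\rm (i)} $Q^{-1}(p)=\{a_1(p),\dots,a_{2q}(p)\}$, and these vectors are good;

{\rm (ii)} the numbers $h_i(p)=\frac13\,dP(p)\,C(a_i,a_i,a_i)$ satisfy $h_1<\dots<h_{2q}$;

{\rm (iii)} $a_{q+1}=-a_q$.
\end{lemma}

\noindent {\bf Proof}. Near a good vector, $Q$ is a diffeomorphism onto an open subset of $\{P=0,\ dP\neq0\}$. The closure of $Q(Z)$ is a semialgebraic set of dimension less than $n$. Hence $Q(\R^n)\setminus\overline{Q(Z)}$ is a non-empty open subset of this hypersurface, and all preimages of its points are good. By B\'ezout's theorem, each of its points has at most $2^n$ preimages. Let $X$ be a small neighborhood of a point with the greatest number of them. The local inverses of $Q$ then give all the preimages over $X$. Their number is even because $Q(-w)=Q(w)$. This proves (i).

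Suppose that the functions $h$ of two different branches agree on an open set. Let $a\neq\tilde a$ be the values of these branches at a point $p$ of this set. Put $\lambda=dP(p)$ and $K=\ker\lambda B$; then $a,\tilde a\in K$. Take any $\xi\in K$ and set $a(\tau)=a+\tau\xi$. Let $\tilde a(\tau)$ be the point of the second branch with $Q(\tilde a(\tau))=Q(a(\tau))$.

Since $a(\tau)\in K$, the covector $\lambda$ annihilates the tangent space of $X$ at $Q(a(\tau))$, and so it is proportional to $dP$ there. This tangent space is also the image of $B(\tilde a(\tau),\cdot)$. Therefore $\tilde a(\tau)\in K$, and $\eta=\tilde a'(0)$ lies in $K$. Differentiating the equalities of the values of $Q$ and of the cubic form $\lambda C$ at $a(\tau)$ and $\tilde a(\tau)$, we get
$$
B(a,\xi)=B(\tilde a,\eta),\qquad \lambda C(a,a,\xi)=\lambda C(\tilde a,\tilde a,\eta).
$$
By the first equality and Lemma \ref{factor}, $\lambda C(\tilde a,\tilde a,\eta)=\lambda C(\tilde a,a,\xi)$. Hence $\lambda C(a,a-\tilde a,\xi)=0$ for all $\xi\in K$, contrary to the regularity of $(0,a)$.

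So, after shrinking $X$ and renumbering, (ii) holds. The involution $a\mapsto-a$ permutes the branches and changes the sign of $h$. It therefore reverses their order, which gives (iii). \proofend

Choose linear coordinates $(y,t)\in\R^n\times\R$ in $\R^{n+1}$ so that $\partial P/\partial t>0$ at some point of $X$, and let $\pi(y,t)=y$. This point has a compact neighborhood $V$ with the following properties: $\partial P/\partial t>0$ on $V$; the map $(\pi,P)$ is a diffeomorphism of $V$ onto $Y\times[-\sigma,\sigma]$, where $Y$ is a closed cube; and $V\cap\{P=0\}\subset X$. We use $y\in Y$ as a coordinate on $V\cap\{P=0\}$, and write $a_i(y)$, $h_i(y)$ and $\lambda(y)$ for the values of $a_i$, $h_i$ and $dP$.

By (\ref{taylor}), the points $\eps a_i(y)$ produce a stack of $2q$ sheets of the image of $b$. However, $Q$ may vanish on non-zero vectors, and then points $w$ with $|w|\gg\eps$ could produce further sheets inside the stack. The next three lemmas deal with this difficulty. The first one shows that such sheets would be steep.

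\begin{lemma} \label{steep}
There exist $c_0>0$ and a closed ball $\Delta\subset U$ about $0$ with the following property. If $w\in\Delta$, the rank of $db(w)$ is $n$, and a covector $\mu\neq0$ annihilates its image, then
$$
|\mu-\lambda(y)|\geq c_0|w|\quad\mbox{for all } y\in Y.
$$
\end{lemma}

\noindent {\bf Proof}. Otherwise there are sequences $w_k\to0$, $\mu_k$ and $y_k$ with $\mu_k-\lambda(y_k)=o(|w_k|)$. We may assume that $y_k\to y$ and $w_k/|w_k|\to\zeta$. Put $\lambda=\lambda(y)$ and $K=\ker\lambda B$. Then
\begin{equation} \label{forms}
S_k:=\mu_kB_{w_k}=\lambda(y_k)B+|w_k|\bigl(\lambda C(\zeta,\cdot,\cdot)+o(1)\bigr).
\end{equation}
The covector $\mu_k$ is proportional to $\nu_{w_k}(w_k)\neq0$. So $\ker S_k$ contains $w_k$, and its dimension is at least $r$ by the definition of $r$. The spaces $K$ and $\ker\lambda(y_k)B$ have dimension exactly $r$. It follows that both $\ker S_k$ and $\ker\lambda(y_k)B$ converge to $K$. In particular, $\zeta\in K$.

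Given $\xi,\eta\in K$, choose $\xi_k\in\ker S_k$ and $\eta_k\in\ker\lambda(y_k)B$ converging to them. Evaluating (\ref{forms}) on $(\xi_k,\eta_k)$ and dividing by $|w_k|$, we obtain $\lambda C(\zeta,\xi,\eta)=0$ in the limit. Taking $\xi=a_1(y)$ contradicts the regularity of $(0,a_1(y))$. \proofend

The second lemma bounds the multiplicity of a smooth map. Its proof follows Yomdin's method of combining Taylor approximation with B\'ezout's theorem, see \cite{Y-C}.

\begin{lemma} \label{count}
Let $\Psi$ be a smooth map of a neighborhood of $\Delta$ to $\R^n$ with Jacobian determinant $J$, and let $k\geq1$ and $0<\delta<1$. There is a constant $c$ such that the following holds for all small $\eps$. If a compact set $E\subset\Delta$ is covered by $m$ closed balls of radius $\eps^\delta$ with centers in $\Delta$, then
$$
\int_E|J|\leq c\,\eps^k+c\,m\vol\Psi(E).
$$
\end{lemma}

\noindent {\bf Proof}. The set where $|J|<\eps^k$ accounts for the first term. Fix an integer $l\geq5k/\delta$. By the area formula, it suffices to show that, for every $z$, each of the balls contains at most $l^n$ solutions of $\Psi(w)=z$ with $|J(w)|\geq\eps^k$.

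Let $T$ be the Taylor polynomial of $\Psi$ of degree $l$ at the center of the ball. On the concentric ball of radius $2\eps^\delta$, the $C^1$ norm of $\Psi-T$ is $O(\eps^{5k})$. Let $w$ be one of the solutions and $L=d\Psi(w)$. Then $\|L^{-1}\|=O(\eps^{-k})$. On the ball of radius $\eps^{2k}$ about $w$, both $L^{-1}d\Psi$ and $L^{-1}dT$ differ from the identity by $O(\eps^k)$. Hence $\Psi$ is one-to-one on this ball, so the solutions are at least $\eps^{2k}$ apart. Moreover, $L^{-1}(T(w)-z)=O(\eps^{4k})$, so $v\mapsto v-L^{-1}(T(v)-z)$ is a contraction of the closed ball of radius $\eps^{3k}$ about $w$ into itself. Its fixed point is a non-degenerate solution of $T(v)=z$. Different $w$ give different fixed points, and B\'ezout's theorem allows at most $l^n$ of them. \proofend

Fix $H>\max_{i,y}|h_i(y)|$. For $y\in Y$ and small $\eps$, consider the segment
$$
I_\eps(y)=\{\eps^2p:\ p\in V,\ \pi(p)=y,\ |P(p)|\leq H\eps\},
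$$
parallel to the $t$-axis. The third lemma says that the steep sheets cannot meet all these segments.

\begin{lemma} \label{far}
There is $R>\max_{i,y}|a_i(y)|$ such that, for every small $\eps$, one can find $y\in Y$ for which $I_\eps(y)$ contains no point $b(w)$ with $w\in\Delta$ and $|w|\geq R\eps$.
\end{lemma}

\noindent {\bf Proof}. Let $E$ be the compact set of those $w\in\Delta$ for which $b(w)$ lies on one of the segments $I_\eps(y)$. Let $\Psi_0=\pi\circ b=(b_1,\dots,b_n)$. For $1\leq i\leq n$, let $\Psi_i$ be obtained from $\Psi_0$ by replacing $b_i$ with $P\circ b$. Denote the Jacobian determinants of these maps by $J_0,\dots,J_n$. On $E$, one has $b_j=O(\eps^2)$ and $|P\circ b|\leq H\eps^{2d+1}$. Hence
\begin{equation} \label{box}
\vol\Psi_i(E)=O(\eps^{2n+2d-1}),\qquad 1\leq i\leq n.
\end{equation}

Let $w\in E$, $b(w)\in I_\eps(y)$ and $J_0(w)\neq0$. By Cramer's rule, $d(P\circ b)=\sum_i (J_i/J_0)\,db_i$ at $w$. Since $dP$ is homogeneous of degree $d-1$, the covector
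$$
\mu=dP(\eps^{-2}b(w))-\eps^{2-2d}\sum_{i=1}^n\frac{J_i(w)}{J_0(w)}\,dy_i
$$
annihilates the image of $db(w)$. It is non-zero because its $dt$-component is positive. Its first term differs from $\lambda(y)$ by at most $c_1\eps$, for a constant $c_1$. If $R\geq2c_1/c_0$ and $|w|\geq R\eps$, then Lemma \ref{steep} gives
\begin{equation} \label{jac}
|J_0(w)|\leq\frac{2\,\eps^{2-2d}}{c_0|w|}\sum_{i=1}^n|J_i(w)|.
\end{equation}
Of course, (\ref{jac}) also holds when $J_0(w)=0$.

Put $\delta=1/(n+2)$ and
$$
E'=E\cap\{R\eps\leq|w|\leq\eps^\delta\},\qquad E''=E\cap\{|w|\geq\eps^\delta\}.
$$
Apply Lemma \ref{count} to $\Psi_1,\dots,\Psi_n$ with $k=2n+2d$. One can take $m=1$ for $E'$ and $m=O(\eps^{-n\delta})$ for $E''$. By (\ref{box}),
$$
\int_{E'}|J_i|=O(\eps^{2n+2d-1}),\qquad \int_{E''}|J_i|=O(\eps^{2n+2d-1-n\delta}),
$$
with constants independent of $R$. Now (\ref{jac}) and the equality $1-(n+1)\delta=\delta$ yield
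$$
\vol\Psi_0(E'\cup E'')\leq\int_{E'\cup E''}|J_0|\leq c_2\,\eps^{2n}\left(\frac1R+\eps^\delta\right),
$$
where $c_2$ does not depend on $R$ or $\eps$. For large $R$ and small $\eps$, this is less than the volume of the cube $\eps^2Y$. Any $y\in Y$ with $\eps^2y\notin\Psi_0(E'\cup E'')$ has the required property. \proofend

Fix this $R$. We can now describe the remaining intersections.

\begin{lemma} \label{near}
For small $\eps$ and all $y\in Y$, there are exactly $2q$ points $w$ with $|w|\leq R\eps$ and $b(w)\in I_\eps(y)$. They have the form $w_i=\eps a_i(y)+O(\eps^2)$. The points $b(w_1),\dots,b(w_{2q})$ lie in the interior of the segment, in this order. At $w_i$, the map $b$ is transverse to the segment, and $J_0(w_i)$ has the sign of $\det\pi B(a_i(y),\cdot)$.
\end{lemma}

\noindent {\bf Proof}. By (\ref{taylor}), on the ball $|a|\leq R$ one has
$$
b_\eps(a):=\eps^{-2}b(\eps a)=Q(a)+\frac\eps3\,C(a,a,a)+O(\eps^2)
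$$
in the $C^1$ norm. The map $B(a_i(y),\cdot)$ is an isomorphism onto $\ker\lambda(y)$, which is transverse to the $t$-axis. So $\det\pi B(a_i(y),\cdot)\neq0$. By the inverse function theorem, the equation $\pi b_\eps(a)=y$ has exactly one solution in a neighborhood of $a_i(y)$ of fixed size. This solution is $a_i(y)+O(\eps)$, uniformly in $y$, and the Jacobian there has the stated sign. Since $P\circ Q=0$, at this solution
$$
P(b_\eps(a))=\eps h_i(y)+O(\eps^2).
$$
This places the points inside the segment, and Lemma \ref{sheets} (ii) gives their order.

Suppose that there were another point $w=\eps a$ for arbitrarily small $\eps$. Along a subsequence, $(a,y)$ would converge to a pair $(a_*,y_*)$ with $Q(a_*)\in V$ and $\pi Q(a_*)=y_*$. By Lemma \ref{sheets} (i), $a_*=a_i(y_*)$ for some $i$. This contradicts the uniqueness above. \proofend

It remains to use two-sidedness. Since $b$ is one-to-one, there is an open ball $\cal O$ about the origin of $\R^{n+1}$ that is disjoint from $b(\partial\Delta)$. Let $W$ be the component of $\Delta\cap b^{-1}({\cal O})$ containing $0$. It is a connected open subset of $\R^n$.

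\begin{lemma} \label{sides}
If a segment in $\cal O$ meets $b(W)$ in exactly two points, both interior to the segment and transverse, then these intersections have opposite signs.
\end{lemma}

\noindent {\bf Proof}. The map $b:W\to{\cal O}$ is proper and one-to-one, so it is a homeomorphism onto a closed subset. By Alexander duality,
$$
\tilde H_0({\cal O}\setminus b(W);\Z)\cong H^n_c(W;\Z)\cong\Z,
$$
and hence ${\cal O}\setminus b(W)$ has two components.

Consider paths in $\cal O$ from a fixed point of ${\cal O}\setminus b(W)$ to a variable one. Since $\cal O$ is simply connected, the intersection number of such a path with the proper smooth map $b$ depends only on the endpoint. This defines a locally constant function on ${\cal O}\setminus b(W)$, which takes at most two values. If the two intersections had the same sign, it would take three values on the segment. \proofend

Take $\eps$ so small that all the segments $I_\eps(y)$ lie in $\cal O$ and the ball $|w|\leq R\eps$ lies in $W$. Choose $y$ as in Lemma \ref{far}. By Lemma \ref{near}, the points $b(w_q)$ and $b(w_{q+1})$ are consecutive intersections of $I_\eps(y)$ with $b(W)$. Their signs are those of $\det\pi B(a_q,\cdot)$ and of
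$$
\det\pi B(a_{q+1},\cdot)=\det\pi B(-a_q,\cdot)=(-1)^n\det\pi B(a_q,\cdot).
$$
For even $n$ the signs agree. This contradicts Lemma \ref{sides} and proves Theorem \ref{main}. \proofend

We end with two examples. The first shows that the choice of the origin made after Lemma \ref{regular} cannot be dispensed with. It also shows why it is not enough to examine antipodal pairs of points, as one does for totally skew discs in \cite{G-T}.

\begin{example} \label{ex1}
{\rm Consider the surface in $\R^5$ that is the graph of
$$
f(u_1,u_2)=(u_1^3,\ u_1^2+u_2^3,\ u_2^2).
$$
Its tangent planes over $u$ and $-u$ meet over $x$ if and only if
$$
u_1^3=0,\qquad u_1x_1=u_2^3,\qquad u_2x_2=0.
$$
These equations force $u=0$. So antipodal tangent planes are always disjoint, although for $u_1u_2=0$ they contain parallel lines. Furthermore, the map $b(u)=(2u_1^3,\ u_1^2+2u_2^3,\ u_2^2)$ is one-to-one, so no two tangent planes meet over $x=0$. Here $Q=(0,u_1^2,u_2^2)$, and the cubic term does not separate the sheets corresponding to $(u_1,u_2)$ and $(u_1,-u_2)$.}
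\end{example}

It is pointed out in \cite{S-T} that a submanifold may be everywhere tangent to a continuous foliation without lying in a leaf. Lemma \ref{planes} limits this phenomenon for foliations by affine subspaces: a tangent $C^1$ disc whose dimension equals the codimension of the foliation meets some leaf twice. The second example shows that discs of smaller dimension need not do so.

\begin{example} \label{ex2}
{\rm For $\tau\in\R$, let
$$
\gamma_\tau(u)=(u,\ u^2+2\tau,\ u^3+6u\tau).
$$
The point $(x,y,z)=\gamma_\tau(u)+s\gamma_\tau'(u)$ satisfies
$$
2s^3=z-3xy+2x^3,\qquad u=x-s,\qquad 2\tau=y-x^2+s^2.
$$
Hence $(u,\tau,s)\mapsto(x,y,z)$ is a homeomorphism of $\R^3$, and the tangent lines of these cubics form a continuous foliation of codimension $2$. Each curve $\gamma_\tau$ is everywhere tangent to this foliation and meets every leaf at most once.}
\end{example}

\end{document}
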